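\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\essinf}{ess-inf}
\def\LL{\mathbb{L}}
\def\RR{\mathbb{R}}
\def\F{\mathscr{F}}
\def\Om{\Omega}
\def\ep{\varepsilon}
\def\ase{\alpha_{\rm se}}
\def\Lper{\Lambda_{\rm per}}

\title{A short proof of the strong ellipticity of homogenized isotropic laminates in three-dimensional elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Briane and Pallares-Mart\'in proved that a periodic laminate $\LL=\LL(y_1)$ of strongly elliptic isotropic materials in $\RR^3$ has a strongly elliptic homogenized tensor $\LL^0$, provided that a quadratic null Lagrangian makes the energy density nonnegative and that the energy is coercive on periodic fields. We deduce their theorem from one algebraic identity and Jensen's inequality. The argument does not use periodic coercivity, and it gives the optimal estimate $\ase(\LL^0)\ge\frac7{16}\,\ase(\LL)$ between the ellipticity constants. The same identity gives a short proof of their second result, the loss of ellipticity by a rank-two lamination, with one hypothesis fewer.
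\end{abstract}

\section{Introduction}
Let $\Om$ be a bounded open subset of $\RR^3$, and let $\LL$ be a bounded periodic field of symmetric elasticity tensors. We are interested in the limit as $\ep\to0$ of the energies
\begin{equation}\label{Feps}
\F^\ep(v):=\int_\Om\LL(x/\ep)\nabla v:\nabla v\,dx,\qquad v\in H^1_0(\Om;\RR^3),
\end{equation}
when the density may take negative values. The expected limit is $\F^0(v):=\int_\Om\LL^0\nabla v:\nabla v\,dx$, where
\begin{equation}\label{cell}
\LL^0M:M:=\inf_{v\in H^1_{\rm per}(Y_3;\RR^3)}\int_{Y_3}\LL(M+\nabla v):(M+\nabla v)\,dy,\qquad Y_3:=[0,1)^3.
\end{equation}
The tensor $\LL$ is called strongly elliptic when the constant
\[
\ase(\LL):=\essinf_{y}\ \min_{|\xi|=|\eta|=1}\LL(y)(\xi\otimes\eta):(\xi\otimes\eta)
\]
is positive. Its coercivity is measured by
\[
\Lambda(\LL):=\inf_{v\in C_c^\infty}\frac{\int_{\RR^3}\LL\nabla v:\nabla v\,dy}{\int_{\RR^3}|\nabla v|^2\,dy},
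\qquad
\Lper(\LL):=\inf_{v\in H^1_{\rm per}}\frac{\int_{Y_3}\LL\nabla v:\nabla v\,dy}{\int_{Y_3}|\nabla v|^2\,dy},
\]
the infima being taken over nonconstant vector fields.

Geymonat, M\"uller and Triantafyllidis \cite{GMT} showed that $\F^\ep$ $\Gamma$-converges to $\F^0$ if $\Lambda(\LL)\ge0$ and $\Lper(\LL)>0$. Braides and Briane removed the second condition, see \cite[Theorem~2.3]{BP}. When $\Lambda(\LL)=0$, strong ellipticity may fail for $\LL^0$. Guti\'errez \cite{G} found examples of this by means of lamination formulas, and Briane and Francfort \cite{BF} justified his two-dimensional example by $\Gamma$-convergence. The role of the microstructure in dimension two was later studied in \cite{FG,GR}.

In these examples the inequality $\Lambda(\LL)\ge0$ comes from the translation method. In dimension three, this method asks for a constant matrix $D\in\RR^{3\times3}$ such that
\begin{equation}\label{T}
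\LL(y)F:F+D:\Cof F\ge0\qquad\mbox{for a.e. $y$ and all }F\in\RR^{3\times3}.
\end{equation}
The main theorem of Briane and Pallares-Mart\'in \cite[Theorem~3.3]{BP} concerns an isotropic, strongly elliptic laminate $\LL=\LL(y_1)$. It states that \eqref{T} and $\Lper(\LL)>0$ imply $\ase(\LL^0)>0$. Their proof, the only one we know of, has three parts. A study of the principal minors of a $9\times9$ matrix reduces $D$ to a multiple of the identity. The rank-one zeros of $\LL^0$ are then characterized by one pointwise equation and three integral equations. Finally, a case analysis shows that this system has no solution. They also prove, following a construction of \cite{G}, that a second lamination can destroy strong ellipticity \cite[Theorem~3.9]{BP}.

\par\bigskip
Our purpose is to give a simpler proof of the main theorem, by estimating the cell energy directly. Testing \eqref{T} on four diagonal matrices shows that a certain ratio $\kappa$ of elastic moduli lies in $[0,3]$. An algebraic identity then bounds the energy of a field $\xi\otimes\eta+w(y_1)\otimes e_1$ from below by $\ase(\LL)$ times the mean of
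\[
1+|w|^2-\tfrac32|w|=\big(|w|-\tfrac34\big)^2+\tfrac7{16}.
\]
No minimizer is needed, so the hypothesis $\Lper(\LL)>0$ can be dropped (Theorem~\ref{main}). The endpoints $\kappa=0$ and $\kappa=3$ provide the materials for the rank-two lamination, which we treat without computing any effective coefficient (Theorem~\ref{ranktwo}).

Several ingredients come from earlier work. Translating by four times the least shear modulus is the choice made in \cite{G,BF,FG}, and it is among those considered in \cite{BP}. The reduction of \eqref{cell} to one variable appears in \cite{BF} under periodic coercivity, and Gloria and Ruf \cite{GR} use Jensen's inequality for this purpose in two-dimensional laminates. The $\Gamma$-convergence is proved by the oscillating test functions of Murat and Tartar \cite{MT}. The rank-two geometry is that of \cite{G,BP}. The fields we place in it, hydrostatic in the core phase, are of the kind known from the laminates attaining the Hashin--Shtrikman bulk bounds \cite{FM}. Our contributions are the direct estimate with its optimal constant, and the choice of parameters in the rank-two laminate.

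\par\bigskip
Section~\ref{SecGamma} contains the general facts on laminates. The main theorem is proved in Section~\ref{SecOne}, using only Lemma~\ref{oneD} from Section~\ref{SecGamma}. Section~\ref{SecTwo} deals with the rank-two lamination. The Appendix shows that the main theorem fails without isotropy, even if $\Lper(\LL)>0$.

\subsubsection*{Notations}
\begin{itemize}
\item $(e_1,e_2,e_3)$ is the canonical basis, $I_3$ is the identity matrix, $F:G:=\tr(F^TG)$, and $(\nabla v)_{ij}:=\partial_jv_i$.
\item $F^s$ and $F^{\rm sk}$ are the symmetric and skew-symmetric parts of $F$. We set
\begin{equation}\label{sigma}
\begin{aligned}
\sigma(F):=I_3:\Cof F&=\tfrac12\big((\tr F)^2-\tr(F^2)\big)\\
&=\tfrac12\big((\tr F)^2-|F^s|^2+|F^{\rm sk}|^2\big).
\end{aligned}
\end{equation}
\item All tensors satisfy $\LL_{ijkl}=\LL_{jikl}=\LL_{klij}$. A constant tensor is very strongly elliptic if it is positive definite on symmetric matrices.
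\item A tensor is isotropic, with Lam\'e coefficients $\lambda,\mu$, if
\[
\LL F:F=\lambda(\tr F)^2+2\mu|F^s|^2.
\]
\item A laminate is a bounded, measurable, $1$-periodic tensor field $\LL(y_k)$ depending on one coordinate. We write $\langle f\rangle:=\int_0^1f(t)\,dt$, and we denote by $L^2_0$ the space of $w\in L^2((0,1);\RR^3)$ with $\langle w\rangle=0$.
\end{itemize}
For periodic or compactly supported fields, integration by parts gives $\int\partial_iv_k\,\partial_jv_l=\int\partial_jv_k\,\partial_iv_l$. Hence the cofactors are null Lagrangians:
\begin{equation}\label{null}
\int_{Y_3}\Cof(M+\nabla v)\,dy=\Cof M,\qquad\int_{\RR^3}\Cof\nabla u\,dy=0,
\end{equation}
for $v\in H^1_{\rm per}(Y_3;\RR^3)$ and $u\in C_c^\infty(\RR^3;\RR^3)$. In particular, \eqref{T} implies $\Lambda(\LL)\ge0$.

\begin{definition}
We say that $\F^\ep$ $\Gamma$-converges to $\F^0$ if two conditions hold for every $u\in H^1_0(\Om;\RR^3)$. First, $\liminf\F^\ep(u_\ep)\ge\F^0(u)$ whenever $u_\ep\rightharpoonup u$ weakly in $H^1_0(\Om;\RR^3)$. Second, $\F^\ep(\bar u_\ep)\to\F^0(u)$ for at least one such sequence $\bar u_\ep$, called a recovery sequence.
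\end{definition}

\section{The $\Gamma$-convergence result for laminates}\label{SecGamma}

\subsection{Reduction of the cell problem to one variable}

\begin{lemma}\label{oneD}
If a laminate $\LL=\LL(y_k)$ satisfies \eqref{T}, then for every $M\in\RR^{3\times3}$,
\begin{equation}\label{cell1}
\LL^0M:M=\inf_{w\in L^2_0}\big\langle\LL(M+w\otimes e_k):(M+w\otimes e_k)\big\rangle.
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side of \eqref{T} is a nonnegative quadratic form in $F$, hence is convex. By \eqref{null}, using it as the density in \eqref{cell} changes the integral only by the constant $D:\Cof M$. By Jensen's inequality, the integral therefore does not increase when $v$ is replaced by its mean $\bar v(y_k)$ over the other two variables. The gradients of the periodic fields $\bar v(y_k)$ are exactly the fields $w\otimes e_k$ with $w\in L^2_0$.
\end{proof}

\subsection{Convergence of the energies}

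This subsection is needed only for the rank-two lamination. For a strongly elliptic laminate $\LL=\LL(y_k)$, define
\[
A(t)\xi:=\big(\LL(t)(\xi\otimes e_k)\big)e_k,\qquad g_M(t):=\big(\LL(t)M\big)e_k.
\]
The matrix $A$ is symmetric and $A\ge\ase(\LL)I_3$. The effective tensor $\LL^*$ in the sense of $1^*$-convergence, used in \cite{G,BP}, is defined by the following rule. Each of the quantities
\begin{equation}\label{star}
A^{-1},\qquad A^{-1}g_M,\qquad\LL M:M-A^{-1}g_M\cdot g_M,
\end{equation}
computed for $\LL^*$, equals the mean of the same quantity computed for $\LL$.

The next statement is known, see \cite{GMT,BF,BP}. We include a direct proof.

\begin{proposition}\label{gamma}
Let $\LL=\LL(y_k)$ be a strongly elliptic laminate satisfying \eqref{T}. Then $\LL^0=\LL^*$, the energies $\F^\ep$ $\Gamma$-converge to $\F^0$, and
\begin{equation}\label{order}
0\le\Lambda(\LL)\le\ase(\LL^0).
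\end{equation}
\end{proposition}

\begin{proof}
{\it Step 1.} The corrector.
\par\noindent
Set
\[
q_M:=\langle A^{-1}\rangle^{-1}\langle A^{-1}g_M\rangle,\quad w_M:=A^{-1}(q_M-g_M),\quad PM:=M+w_M\otimes e_k.
\]
The field $w_M$ is bounded, has mean zero and is linear in $M$. Moreover $(\LL PM)e_k=q_M$ is constant. Adding $w\in L^2_0$ to $w_M$ thus increases the energy in \eqref{cell1} by $\langle Aw\cdot w\rangle\ge0$. Consequently
\[
\LL^0M:M=\langle\LL PM:PM\rangle=\langle\LL M:M-A^{-1}g_M\cdot g_M\rangle+\langle A^{-1}\rangle q_M\cdot q_M,
\]
which is the value of $\LL^*M:M$ given by the rule \eqref{star}.

\par\medskip\noindent
{\it Step 2.} The recovery sequence.
\par\noindent
Given $u\in H^1_0(\Om;\RR^3)$, let $\varphi_\ep\in C_c^\infty(\Om;\RR^3)$ converge to $u$ in $H^1_0$, so slowly that $\ep\|\nabla^2\varphi_\ep\|_{L^2}\to0$. The map $V(t)M:=\int_0^tw_M$ is periodic and Lipschitz in $t$. Hence $\bar u_\ep:=\varphi_\ep+\ep V(x_k/\ep)\nabla\varphi_\ep$ lies in $H^1_0$, and
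\[
\nabla\bar u_\ep-P(x_k/\ep)\nabla u\to0\quad\mbox{strongly in }L^2.
\]
Rescaled bounded periodic functions converge weakly-$*$ to their means. Therefore $\bar u_\ep\rightharpoonup u$ and $\F^\ep(\bar u_\ep)\to\F^0(u)$.

\par\medskip\noindent
{\it Step 3.} The lower bound.
\par\noindent
Let $u_\ep\rightharpoonup u$, and put $z_\ep:=u_\ep-\bar u_\ep\rightharpoonup0$. Since $\Lambda(\LL)\ge0$, we have $\F^\ep(z_\ep)\ge0$, so that
\[
\F^\ep(u_\ep)\ge\F^\ep(\bar u_\ep)+2\int_\Om(\LL P)(x_k/\ep)\nabla u:\nabla z_\ep\,dx+o(1).
\]
We claim that the integral tends to $0$. By linearity and density in $L^2$, we may replace $\nabla u$ by $\psi M$, with $\psi\in C_c^\infty(\Om)$ and $M$ constant. The bounded field $\Sigma_\ep:=(\LL PM)(x_k/\ep)$ is divergence free, because its $k$-th column is constant. The integral is then $-\int_\Om\Sigma_\ep\nabla\psi\cdot z_\ep\,dx$, which tends to $0$ by Rellich's theorem.

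\par\medskip\noindent
{\it Step 4.} Proof of \eqref{order}.
\par\noindent
By scaling, $\F^\ep(\bar u_\ep)\ge\Lambda(\LL)\|\nabla\bar u_\ep\|_{L^2}^2$. As $\Lambda(\LL)\ge0$, we get $\F^0(u)\ge\Lambda(\LL)\|\nabla u\|_{L^2}^2$ in the limit. It remains to take $u=j^{-1}\psi(x)\sin(j\,\eta\cdot x)\,\xi$, with $0\ne\psi\in C_c^\infty(\Om)$ and $|\xi|=|\eta|=1$, and to let $j\to\infty$.
\end{proof}

\section{Preservation and loss of ellipticity in the homogenization of a laminate}

\subsection{Rank-one lamination}\label{SecOne}

The following result contains \cite[Theorem~3.3]{BP}.

\begin{theorem}\label{main}
Let $\LL=\LL(y_1)$ be an isotropic, strongly elliptic laminate which satisfies \eqref{T} for some $D\in\RR^{3\times3}$. Then
\[
\ase(\LL^0)\ge\tfrac7{16}\,\ase(\LL)>0.
\]
\end{theorem}

The proof rests on an algebraic lemma.

\begin{lemma}\label{alg}
Let $\LL$ be a constant isotropic tensor with $p:=\lambda+2\mu>0$. Let $m>0$ be such that $\kappa:=4(\mu-m)/p$ lies in $[0,3]$, and set
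\[
Q(F):=\LL F:F+4m\,\sigma(F).
\]
\begin{itemize}
\item[(i)] The form $Q$ is nonnegative. Its zeros are the multiples of $I_3$ if $\kappa=3$, and the symmetric trace-free matrices if $\kappa=0$.
\item[(ii)] If $0<\alpha\le\min(p,m)$, then $Q(F)\ge\alpha\big(|F|^2+(2-\kappa)\,\sigma(F)\big)$ for all $F$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Set
\[
\alpha:=\ase(\LL),\qquad m:=\essinf\mu,\qquad p:=\lambda+2\mu,\qquad\kappa:=4(\mu-m)/p.
\]
The energies of $e_1\otimes e_1$ and $e_1\otimes e_2$ are $p$ and $\mu$, so $0<\alpha\le\min(p,m)$ a.e.

\par\medskip\noindent
{\it Step 1.} $0\le\kappa\le3$ a.e.
\par\noindent
Taking $F=\diag(0,1,-1)$ in \eqref{T} gives $D_{11}\le4\mu$ a.e., that is $D_{11}\le4m$. Permuting the diagonal entries gives the same bound for $D_{22}$ and $D_{33}$. Taking $F=I_3$, we then obtain
\[
0\le9\lambda+6\mu+\tr D\le9\lambda+6\mu+12m=3p\,(3-\kappa).
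\]
The inequality $\kappa\ge0$ holds by the definition of $m$.

\par\medskip\noindent
{\it Step 2.} Estimate of the cell energy.
\par\noindent
Let $F=\xi\otimes\eta+w\otimes e_1$, with $|\xi|=|\eta|=1$ and $w\in L^2_0$. By \eqref{sigma},
\[
\sigma(F)=(\xi\cdot\eta)\,w_1-\xi_1\,(\eta\cdot w)=w\cdot\big(\xi\times(e_1\times\eta)\big).
\]
Thus $\langle\sigma(F)\rangle=0$ and $|\sigma(F)|\le|w|$. We also have $\langle|F|^2\rangle=1+\langle|w|^2\rangle$. Using Lemma~\ref{alg}(ii) at almost every point, and then $|\frac32-\kappa|\le\frac32$, we find
\begin{align*}
\langle\LL F:F\rangle&=\big\langle\LL F:F+\big(4m-\tfrac\alpha2\big)\,\sigma(F)\big\rangle\\
&\ge\alpha\,\big\langle|F|^2+\big(\tfrac32-\kappa\big)\,\sigma(F)\big\rangle\\
&\ge\alpha\,\big\langle1+|w|^2-\tfrac32|w|\big\rangle\ \ge\ \tfrac7{16}\,\alpha.
\end{align*}
The theorem now follows from Lemma~\ref{oneD}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{alg}]
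Write $\tau:=\tr F$. By \eqref{sigma} we have $Q(F)=pB+2m|F^{\rm sk}|^2$, where
\[
B:=\tau^2+\frac\kappa2\big(|F^s|^2-\tau^2\big)=\Big(1-\frac\kappa3\Big)\tau^2+\frac\kappa2\Big|F^s-\frac\tau3I_3\Big|^2\ge0.
\]
This proves (i), and it shows that $Q(F)\ge\alpha\,(B+2|F^{\rm sk}|^2)$. Again by \eqref{sigma},
\[
B+2|F^{\rm sk}|^2=|F|^2+(2-\kappa)\,\sigma(F)+\frac\kappa2|F^{\rm sk}|^2,
\]
which proves (ii).
\end{proof}

\begin{remark}
The constant $\frac7{16}$ is optimal. Laminate in equal proportions the materials $(\lambda,\mu)=(-1,1)$ and $(\lambda,\mu)=(-\frac52,\frac74)$. Then $p=m=\ase(\LL)=1$ and $\kappa\in\{0,3\}$, so \eqref{T} holds with $D=4I_3$ by Lemma~\ref{alg}(i). The matrix $\diag(s,1,0)$ has energy $1+s^2+2\lambda s$. Taking $s=-\frac34$ in the first material and $s=\frac34$ in the second gives
\[
\LL^0(e_2\otimes e_2):(e_2\otimes e_2)\le\tfrac{25}{16}+\tfrac12\big(\tfrac32-\tfrac{15}4\big)=\tfrac7{16}.
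\]
\end{remark}

\begin{remark}
In dimension two, the tests of Step~1 give only $0\le\kappa\le4$. The last integrand of Step~2 is then replaced by $1+|w|^2-2|w|$, which vanishes for $|w|=1$. This leaves room for the loss of ellipticity found in \cite{G,BF}.
\end{remark}

\subsection{Rank-two lamination}\label{SecTwo}

The next theorem contains \cite[Theorem~3.9]{BP}, where it is assumed in addition that $3\lambda_a+4\mu_a>0$. It also shows that two materials suffice, since one may take $\LL_c=\LL_b$.

\begin{theorem}\label{ranktwo}
Let $\LL_a$ be a constant, strongly elliptic, isotropic tensor such that $3\lambda_a+2\mu_a<0$. Let $\LL_b,\LL_c$ be constant isotropic tensors with
\[
\mu_b=\mu_c=m:=-\tfrac14(3\lambda_a+2\mu_a),\qquad\lambda_b,\lambda_c\ge0,
\]
so that both are very strongly elliptic. Let $\chi_1,\chi_2$ be $1$-periodic characteristic functions with means $\theta_1=\frac23$ and $\theta_2=\frac12$, and set
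\begin{align*}
\LL_1(y_1)&:=\chi_1(y_1)\,\LL_a+\big(1-\chi_1(y_1)\big)\,\LL_b,\\
\LL_2(y_2)&:=\chi_2(y_2)\,\LL_1^*+\big(1-\chi_2(y_2)\big)\,\LL_c.
\end{align*}
Then, for $i=1,2$, the laminate $\LL_i$ is strongly elliptic and its energies \eqref{Feps} $\Gamma$-converge to the energy of $\LL_i^0=\LL_i^*$. Moreover,
\[
\Lambda(\LL_2)=0\qquad\mbox{and}\qquad\ase(\LL_2^0)=0.
\]
\end{theorem}

\begin{proof}
To each tensor we attach the form $Q(F)=\LL F:F+4m\,\sigma(F)$, carrying the same indices.

\par\medskip\noindent
{\it Step 1.} Homogenization of the two laminates.
\par\noindent
With our choice of $m$, we have $\kappa=3$ for $\LL_a$, and $\kappa=0$ for $\LL_b$ and $\LL_c$. By Lemma~\ref{alg}(i), the forms $Q_a,Q_b,Q_c$ are nonnegative. So the strongly elliptic laminate $\LL_1$ satisfies \eqref{T} with $D=4mI_3$. Proposition~\ref{gamma} applies to it, and $\LL_1^*=\LL_1^0$ is strongly elliptic by Theorem~\ref{main}. By \eqref{cell1} and \eqref{null}, we have for $i=1$
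\begin{equation}\label{Q0}
Q_i^0(M)=\inf_{w\in L^2_0}\big\langle Q_i(M+w\otimes e_i)\big\rangle\ge0.
\end{equation}
Hence $\LL_2$ is also strongly elliptic and satisfies \eqref{T} with $D=4mI_3$. Therefore Proposition~\ref{gamma} applies to $\LL_2$, and \eqref{Q0} holds for $i=2$.

\par\medskip\noindent
{\it Step 2.} Fields of zero energy.
\par\noindent
Let $J:=\diag(0,1,1)$. The functions $3\chi_1-2$ and $2\chi_2-1$ have mean zero, and
\begin{align*}
J+(3\chi_1-2)\,e_1\otimes e_1&=\chi_1\,I_3+(1-\chi_1)\diag(-2,1,1),\\
e_3\otimes e_3+(2\chi_2-1)\,e_2\otimes e_2&=\chi_2\,J+(1-\chi_2)\diag(0,-1,1).
\end{align*}
By Lemma~\ref{alg}(i), $Q_a$ vanishes at $I_3$, while $Q_b$ and $Q_c$ vanish at trace-free diagonal matrices. Inserting the first field in \eqref{Q0} gives $Q_1^0(J)=0$. Inserting the second then gives $Q_2^0(e_3\otimes e_3)=0$. Since $\sigma(e_3\otimes e_3)=0$, it follows that $\ase(\LL_2^0)\le0$, and we conclude by \eqref{order}.
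\end{proof}

Isotropy is a hypothesis of \cite[Theorem~3.3]{BP}, although the abstract of that paper does not mention it. Together with Theorem~\ref{ranktwo}, the following fact shows that it cannot be omitted, even under periodic coercivity. It is proved in the Appendix and is not used elsewhere.

\begin{proposition}\label{per}
If $\chi_2$ is the periodic characteristic function of $(0,\frac12)$ in Theorem~\ref{ranktwo}, then $\Lper(\LL_2)>0$.
\end{proposition}

\section*{Appendix}

As in \cite{BF,BP}, we use Ne\v cas' inequality \cite{N}: if $Z$ is a bounded connected Lipschitz domain, then $\|f\|_{L^2(Z)}\le C\|\nabla f\|_{H^{-1}(Z)}$ for every $f\in L^2(Z)$ with mean zero.

\begin{proof}[Proof of Proposition \ref{per}]
Suppose that $Q_1^0(M)=0$. The infimum in \eqref{Q0} is attained at the field $PM$ from the proof of Proposition~\ref{gamma}, whose last two columns are constant. By Lemma~\ref{alg}(i), this field must equal $sI_3$ in material $a$ and $s\diag(-2,1,1)$ in material $b$, for one constant $s$. Averaging gives $M=sJ$. So the nonnegative form $Q_1^0$ has kernel $\RR J$, and
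\[
|F-F_{33}J|^2\le C\,Q_1^0(F)\qquad\mbox{for all }F\in\RR^{3\times3}.
\]

Let $v\in H^1_{\rm per}(Y_3;\RR^3)$. By \eqref{null}, its energy for $\LL_2$ is $E=\int_{Y_3}Q_2(\nabla v)\,dy$. On $Z:=(0,1)\times(0,\frac12)\times(0,1)$, set $f:=\partial_3v_3$ and $R:=\nabla v-fJ$. Then $\|R\|_{L^2(Z)}^2\le CE$, the function $f$ has mean zero on $Z$, and
\[
\partial_1f=\partial_3R_{31},\qquad\partial_2f=\partial_3R_{32},\qquad\partial_3f=\partial_2R_{23}-\partial_3R_{22}.
\]
Ne\v cas' inequality yields $\int_Z|\nabla v|^2\,dy\le CE$. Outside $Z$, Lemma~\ref{alg}(ii) gives $m\big(|F|^2+2\sigma(F)\big)\le Q_c(F)$. Using \eqref{null} once more, we obtain
\[
\int_{Y_3}|\nabla v|^2\,dy=\int_{Y_3}\big(|\nabla v|^2+2\sigma(\nabla v)\big)\,dy\le C\int_Z|\nabla v|^2\,dy+\frac Em\le C'E.\qedhere
\]
\end{proof}

\end{document}
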